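# Mean curvature flow near a holomorphic curve: a short proof of the Han–Li theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Li proved that, in a Kähler–Einstein surface of positive scalar curvature, the mean curvature flow of a nearly holomorphic symplectic surface exists for all time and converges to a holomorphic curve. We replace their parabolic analysis of the Kähler angle by one inequality on a fixed surface, proved by Stokes' theorem. The proof needs neither the Einstein condition nor the symplectic condition, and it works under a weaker smallness hypothesis.

## 1. Introduction

### Notation

Let $(M,J,\omega)$ be a closed Kähler surface, with Ricci form $\rho=\operatorname{Ric}(J\cdot,\cdot)$. All surfaces $F:\Sigma\to M$ are closed, oriented and immersed. The second fundamental form is $A$, and $H=\operatorname{tr}A$. The Kähler angle is defined by $F^*\omega=\cos\alpha\,d\mu$. The *area excess*
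$$E(\Sigma)=\int_\Sigma(1-\cos\alpha)\,d\mu=\operatorname{Area}(\Sigma)-\int_\Sigma\omega$$
is nonnegative and vanishes exactly for holomorphic curves.

Fix $a>0$ with $2a<\operatorname{inj}M$. For $X\in M$, fix smooth cutoffs $0\le\phi_X\le1$, equal to $1$ on $B_a(X)$, supported in $B_{2a}(X)$, and uniformly bounded in $C^2$. The Gaussian density at scale $s$ is
$$\Theta_s(\Sigma)=\sup_{X\in M}\int_\Sigma\psi_{X,s}\,d\mu,\qquad \psi_{X,s}=\frac{\phi_X}{4\pi s^2}\,e^{-d(X,\cdot)^2/4s^2}.$$

The Han–Li theorem is stated in terms of the constant $\varepsilon_0$ of White's regularity theorem [Wh], which we use in the following form.

**(W)** *There are $\varepsilon_0\in(0,1)$, $\bar r\in(0,1]$ and $K\ge1$, depending only on $M$ and the cutoffs, with the following property. If a mean curvature flow is smooth on $[t-s^2,t]$, where $0<s\le\bar r$, and $\Theta_s(\Sigma_{t-s^2})\le1+\varepsilon_0$, then $|A|\le K/s$ on $\Sigma_t$.*

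Any constants for which (W) holds may be used below. The statement has nothing to do with Kähler geometry. Since this form is not verbatim in [Wh], the appendix gives its proof.

### Previous results

**Theorem (Han–Li [HL1, Theorem 2.5]).** *Let $M$ be Kähler–Einstein with positive scalar curvature, and let $\cos\alpha>0$ on $\Sigma_0$. Let $r_0$ be a sufficiently small scale, at which $\Theta_{r_0}(\Sigma_0)\le1+\varepsilon_0/2$. Suppose that*
$$C_0:=\int_{\Sigma_0}\frac{\sin^2\alpha}{\cos\alpha}\,d\mu\le\varepsilon_1,$$
*where $\varepsilon_1$ and $\varepsilon_1/r_0^6$ are sufficiently small. Then the mean curvature flow of $\Sigma_0$ exists for all time and converges to a holomorphic curve.*

Their proof has five steps:

1. the parabolic equation for $\cos\alpha$, due to Chen–Tian, Chen–Li and Wang [CT, CL, Wa];
2. preservation of $\cos\alpha>0$, by the maximum principle;
3. the evolution and decay of $\int\sin^2\alpha/\cos\alpha$;
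4. a space-time $L^1$ estimate for $H$;
5. control of the density at the fixed scale $r_0$, followed by (W).

This is the simplest proof I have found in the literature. The same scheme is used in [HL2] for the flow coupled to Kähler–Ricci flow. Zhang [Z] uses it for pinched positive holomorphic sectional curvature, with an explicit threshold of the form $c\,\varepsilon_0^2r_0^6/\operatorname{Area}(\Sigma_0)$.

Other stability theorems do not contain the result. Those of Tsai–Wang and Lotay–Schulze (see [LS]) require strong stability, which fails for curves that move in families. That of Kunikawa–Takahashi [KT] concerns hyperkähler manifolds.

### What is new

**Theorem 1.** *Let $M$ be a closed Kähler surface with $\operatorname{Ric}>0$. There is $\delta>0$, depending only on $M$, the cutoffs and the constants in (W), with the following property. Let $\Sigma_t$, $0\le t<T$, be a maximal smooth mean curvature flow, and let $0<r\le\bar r$ with $r^2<T$. If*
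$$\Theta_r(\Sigma_0)\le1+\varepsilon_0/2\qquad\text{and}\qquad E(\Sigma_0)\le\delta r^4,$$
*then $T=\infty$, and the flow converges smoothly and exponentially fast to a holomorphic immersion.*

*The condition $r^2<T$ holds automatically if $\Theta_s(\Sigma_0)\le1+\varepsilon_0$ for all $s\le r$.*

**Theorem 1 contains the Han–Li theorem.** When $\cos\alpha>0$ we have $1-\cos\alpha\le\sin^2\alpha/\cos\alpha$, so $E(\Sigma_0)\le C_0$. Han and Li obtain $r_0$ from the limit of the density as the scale tends to $0$, so that the density bound holds at all scales $s\le r_0$. Take $r=\min(r_0,\bar r)$. If $\varepsilon_1\le\delta\bar r^4$ and $\varepsilon_1/r_0^6\le\delta$, then $E(\Sigma_0)\le\delta r^4$, and Theorem 1 applies. If "sufficiently small" is instead read as $r_0\le\bar r$ and $r_0^2<T$, then Theorem 1 applies with the density bound at the single scale $r_0$.

**The simplification.** We keep Han and Li's idea in step 5 and drop steps 1–4. In their place is the inequality
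$$\|H\|_{L^2}\ge\kappa\sqrt E$$
for a single surface with bounded curvature and small excess. Mean curvature flow is the gradient flow of $E$, so this inequality makes the trajectory short in $L^2$. Along a short trajectory the density cannot grow much. We never differentiate the Kähler angle in time. The only time derivative computed in the proof of global existence is the first variation of weighted area.

**The gain in strength.** The metric need not be Einstein, and $\Sigma_0$ need not be symplectic. The threshold is $\delta r^4$ instead of a multiple of $r^6$, and $\delta$ does not depend on the area.

**Sources of the ideas.** The section $w$ in Lemma 2 is the twistor lift of $\Sigma$ in a stereographic coordinate. Computations of this kind for minimal surfaces go back to Webster and Wolfson [We, Wo]. In the hyperkähler case, Leung and Wan related the derivative of the lift to $H$ (see [KT, §2]). Lemma 2 is a close relative of Friedrich's Willmore-type inequality (see [MU, Proposition 3]). Deducing finite length from a gradient inequality is Łojasiewicz's argument, brought to geometric flows by Simon [Si]. None of these results is assumed here. The contribution is the observation that this elementary inequality can replace the parabolic theory of the Kähler angle.

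**Standard facts used.** Besides (W), we use the basic theory of the flow (see [Sm]). The flow continues as long as $|A|$ is bounded, and a bound on $|A|$ gives interior-in-time bounds on every $|\nabla^kA|$. We also use that a surface with $|A|\le K/r$, $r\le1$, contains around each point a graph of small slope over a tangent disc of radius $c(M,K)\,r$.

## 2. An inequality on a fixed surface

**Lemma 2.** *If $\cos\alpha\ge0$ on $\Sigma$, then*
$$\int_\Sigma\tan^2\frac\alpha2\;\rho\le\int_\Sigma|H|^2\,d\mu .$$

*Proof.* Regard $TM$ as a rank two Hermitian bundle with $i=J$. Its Hermitian product $(\cdot,\cdot)$ is linear in the first slot and has real part $\langle\cdot,\cdot\rangle$. The line bundle $L=\Lambda^2_{\mathbb C}TM$ has curvature $-i\rho$.

In oriented isothermal coordinates on $\Sigma$, with metric $\lambda^2(dx^2+dy^2)$, put
$$p=F_x-iF_y,\qquad q=F_x+iF_y,\qquad D=\nabla_x-i\nabla_y,\qquad\bar D=\nabla_x+i\nabla_y .$$
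Conformality and $\langle JF_x,F_y\rangle=\lambda^2\cos\alpha$ give
$$(p,q)=0,\qquad|p|^2=2\lambda^2(1+\cos\alpha),\qquad|q|^2=2\lambda^2(1-\cos\alpha).$$
Since $J$ is parallel and $\nabla_xF_y=\nabla_yF_x$,
$$Dq=\bar Dp=\nabla_xF_x+\nabla_yF_y=\lambda^2H .$$

A holomorphic change of coordinate multiplies $p$ and $q$ by conjugate factors. Hence
$$w=\frac{p\wedge q}{|p|^2}$$
is a global smooth section of $F^*L$, with $|w|=\tan(\alpha/2)\le1$.

The component of $Dp$ orthogonal to $p$ lies, like $q$, in the complex line $p^\perp$. So $Dp\wedge q=(Dp,p)\,w$. Also $D|p|^2=(Dp,p)+(p,\bar Dp)$. The terms containing $Dp$ therefore cancel in $Dw$, leaving
$$Dw=\frac{\lambda^2}{|p|^2}\big(p\wedge H-(p,H)\,w\big).$$
Since $|w|\le1$ and $|p|^2\ge2\lambda^2$, we get $|Dw|^2\le2\lambda^2|H|^2$.

The real one-form $\beta=\langle iw,\nabla w\rangle$ on $\Sigma$ satisfies
$$
\begin{aligned}
d\beta&=2\langle i\nabla_xw,\nabla_yw\rangle\,dx\wedge dy-|w|^2\rho\\
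&=\tfrac12\big(|Dw|^2-|\bar Dw|^2\big)\,dx\wedge dy-|w|^2\rho\\
&\le|H|^2d\mu-|w|^2\rho .
\end{aligned}
$$
By Stokes' theorem $\int_\Sigma d\beta=0$, and the lemma follows. ∎

**Corollary 3.** *Suppose $\operatorname{Ric}>0$. There are $\kappa,\delta_1>0$, depending only on $M$ and $K$, such that if $r\le1$, $|A|\le K/r$ and $E(\Sigma)\le\delta_1r^2$, then*
$$\|H\|_{L^2(\Sigma)}\ge\kappa\sqrt{E(\Sigma)} .$$

*Proof.* The form $\rho$ is positive on complex lines. By compactness there are $\kappa>0$ and $\sigma\in(0,1)$ such that $\rho(e_1,e_2)\ge2\kappa^2$ for every orthonormal pair with $1-\omega(e_1,e_2)\le\sigma$.

Since $\omega$ is parallel, $|\nabla\cos\alpha|\le2|A|\le2K/r$. Suppose $1-\cos\alpha>\sigma$ at some point. Then $1-\cos\alpha>\sigma/2$ on the intrinsic ball of radius $\sigma r/(4K)$ about that point. By the local graph property this forces $E\ge c\,r^2$ with $c=c(M,K)>0$, which is impossible if $\delta_1<c$.

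So $1-\cos\alpha\le\sigma$ everywhere. Now apply Lemma 2, using $\rho|_\Sigma\ge2\kappa^2d\mu$ and $\tan^2(\alpha/2)\ge(1-\cos\alpha)/2$. ∎

## 3. Proof of Theorem 1

We begin with the last assertion. If $\Theta_s(\Sigma_0)\le1+\varepsilon_0$ for all $s\le r$, then (W) with $s=\sqrt t$ gives $|A|\le K/\sqrt t$ for $0<t<\min(T,r^2)$. Hence $T>r^2$.

Write $E(t)=E(\Sigma_t)$, $h(t)=\|H\|_{L^2(\Sigma_t)}$ and $\theta(t)=\Theta_r(\Sigma_t)$. Since $\omega$ is closed, $\int_{\Sigma_t}\omega$ is constant, and so
$$E'=-h^2. \tag{1}$$

Let $\psi=\psi_{X,r}$ and $d=d(X,\cdot)$. The cutoffs are nonnegative and bounded in $C^2$, so $|\nabla\phi_X|^2\le C\phi_X$. Therefore
$$|\nabla\psi|^2\le Cr^{-2}\Big(1+\frac{d^2}{r^4}\Big)e^{-d^2/4r^2}\,\psi\le\Lambda^2r^{-4}\psi,$$
with $\Lambda$ independent of $X$ and of $r\le1$. By the first variation formula and Cauchy–Schwarz,
$$\frac d{dt}\int_{\Sigma_t}\psi=\int_{\Sigma_t}\big(\langle\nabla\psi,H\rangle-\psi|H|^2\big)\le\Lambda r^{-2}\,h\,\sqrt\theta . \tag{2}$$
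Choose $\delta\le\delta_1$ so that $2\Lambda(1+2/\kappa)\sqrt\delta<\varepsilon_0/2$.

**Global existence.** Suppose that the continuous function $\theta$ reaches $1+\varepsilon_0$, for the first time at $t_1<T$.

For $r^2\le t\le t_1$, (W) gives $|A|\le K/r$, and (1) gives $E(t)\le\delta_1r^2$. So $h\ge\kappa\sqrt E$ by Corollary 3. At these times, as long as $E>0$,
$$h\le\frac{h^2}{\kappa\sqrt E}=-\frac2\kappa\,\big(\sqrt E\,\big)'.$$
If $E$ reaches $0$, then $h=0$ from then on. The times $t\le r^2$ contribute at most $r\sqrt{E(0)}$ to $\int h\,dt$, by (1) and Cauchy–Schwarz. Altogether,
$$\int_0^{t_1}h\,dt\le\Big(1+\frac2\kappa\Big)\sqrt{E(0)}\le\Big(1+\frac2\kappa\Big)\sqrt\delta\,r^2 .$$
Integrate (2), using $\sqrt\theta\le2$ on $[0,t_1]$, and take the supremum over $X$:
$$\theta(t_1)\le1+\frac{\varepsilon_0}2+2\Lambda\Big(1+\frac2\kappa\Big)\sqrt\delta<1+\varepsilon_0 .$$
This is a contradiction. Thus $\theta<1+\varepsilon_0$ on $[0,T)$. By (W), $|A|\le K/r$ on $[r^2,T)$, and so $T=\infty$.

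**Convergence.** Corollary 3 and (1) now give $E'\le-\kappa^2E$ for all $t\ge r^2$. So $E(t)\le Ce^{-\kappa^2t}$. From here on, constants may depend on the flow but not on $t$.

For $t\ge2r^2$, the area and all $|\nabla^kA|$ are uniformly bounded. Integration by parts gives
$$\|\nabla^mH\|_{L^2}^2\le C_m\|H\|_{L^2}\|\nabla^{2m}H\|_{L^2}\le C_m'\,h.$$
The Sobolev inequality on the local graphs then gives $\sup|\nabla^kH|\le C_kh^{1/2}$. By Hölder's inequality and (1), $\int_t^{t+1}h^{1/2}\le E(t)^{1/4}$. Hence, for every $k$,
$$\int_t^\infty\sup_{\Sigma_\tau}|\nabla^kH|\,d\tau\le C_k'\,e^{-\kappa^2t/4}.$$

Since $\partial_tg=-2\langle H,A\rangle$, the induced metrics stay uniformly equivalent and converge smoothly. Since $\partial_tF=H$, the maps $F_t$ converge smoothly and exponentially fast to an immersion $F_\infty$. Its excess is $\lim E(t)=0$, so it is holomorphic. ∎

## Appendix. Proof of (W)

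This is White's blow-up argument [Wh], included only for completeness. Embed $M$ isometrically in $\mathbb R^N$, and put $G_{X,s}(Y)=(4\pi s^2)^{-1}e^{-|X-Y|^2/4s^2}$.

If (W) fails, then for each $j\ge2$ there is a flow on $[0,s^2]$, with $s=s_j\le1/j$, such that $\Theta_s(\Sigma_0)\le1+1/j$ and $\max|A|>j/s$ at time $s^2$. Below, $o(1)$ refers to $j\to\infty$.

*Comparison of kernels.* The density bound shows that $\Sigma_0$ has area at most $Cs^2$ in each ball of radius $s$. Covering $M$ by $Cs^{-4}$ such balls gives $\operatorname{Area}(\Sigma_0)\le Cs^{-2}$. Where $d(X,Y)\le s^{2/3}$ we have $G_{X,s}\le(1+o(1))\psi_{X,s}$, because $d^2-|X-Y|^2=O(d^4)$. Elsewhere on $M$, $G_{X,s}\le s^{-2}\exp(-cs^{-2/3})$. Hence
$$\sup_{X\in M}\int_{\Sigma_0}G_{X,s}\le1+o(1).$$

*Choice of a point.* Put $b=(1-1/j)s^2$. Let $(P,\tau)$ maximize $(t-b)|A|^2$ on $\Sigma\times[b,s^2]$, and put $Q=|A|(P,\tau)$. The maximum exceeds $j$. So $Q\to\infty$, and $|A|^2\le2Q^2$ for $\tau-j/(2Q^2)\le t\le\tau$. Translate so that $F(P,\tau)=0$.

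*Monotonicity.* Let $m(t)=\int_{\Sigma_t}G_{0,\sqrt{\tau-t}}$. The velocity of the flow differs from the Euclidean mean curvature vector $\mathbf H$ by a normal vector of length at most $C(M)$. Huisken's monotonicity formula [Hu], with this error absorbed by Cauchy–Schwarz, reads
$$m'\le Cm-\frac12\int_{\Sigma_t}\Big|\mathbf H+\frac{Y^\perp}{2(\tau-t)}\Big|^2G_{0,\sqrt{\tau-t}} .$$
We have $m(0)\le(s^2/\tau)\int_{\Sigma_0}G_{0,s}\le1+o(1)$. Smoothness at $(P,\tau)$ gives $\liminf_{t\uparrow\tau}m(t)\ge1$. Since $\tau\to0$, the integral of the last term over $0<t<\tau$ tends to $0$. That integral is invariant under parabolic rescaling.

*The limit.* Rescale parabolically by $Q$ about $(0,\tau)$. By the curvature bound and the interior estimates, a subsequence of the local graphs around $P$ converges smoothly, up to and including time $0$. The limit has $|A|=1$ at the origin at time $0$, and satisfies $Y^\perp=2t\,\mathbf H$ for $t<0$. So $Y^\perp=0$ at time $0$. That time slice is then a smooth cone near the origin, hence flat. This contradicts $|A|=1$. ∎
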